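\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ass}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal exponent in the hydrodynamic limit]{The optimal exponent in the hydrodynamic limit for the Ginzburg-Landau $\nabla\phi$ interface model with non-convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydrodynamic limit for the $\nabla\phi$ model with a non-convex potential was obtained in \cite{DNV}, assuming uniqueness of the extremal Gibbs measures and strict convexity of the surface tension. Without these assumptions, we prove in dimension $d\ge2$ that the mean square error at time $t$ and inverse temperature $\beta\ge1$ is at most $C(1+t)(\beta/\log N)^\alpha$ for every $\alpha<1/(2d-2)$. This estimate is false for every $\alpha>1/(2d-2)$, as we show with an explicit nearest neighbour potential in an external field, at $\beta$ of order $\log\log N$. The same example shows that the resulting time window and the condition $\beta=o(\log N)$ are optimal.
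\end{abstract}
\maketitle

\section{Introduction}
We study how accurately the Ginzburg-Landau $\nabla\phi$ interface model follows its macroscopic equation. The interface is given by heights $\phi(x)\in\R$ on a lattice region of diameter of order $N$. Its energy is $H(\phi)=\sum_bV(\nabla\phi(b))$, summed over nearest neighbour bonds, and at inverse temperature $\beta$ it evolves by
\[d\phi_t(x)=-\partial_xH(\phi_t)\,dt+\sqrt{2/\beta}\,dB_t(x).\]
Under diffusive scaling one expects the equation $\partial_th=\dive\{(\nabla\sigma)(\nabla h)\}$, where $\sigma$ is the surface tension.

For uniformly convex $V$ this was proved by Funaki and Spohn \cite{FS} on the torus and by Nishikawa \cite{N} with Dirichlet boundary conditions. Rates which are powers of $N$ were obtained by Armstrong and Dario \cite{AD}, and by Dario \cite{D} for degenerate convex potentials. Deuschel, Nishikawa and Vignaud \cite{DNV} treated Lipschitz perturbations of uniformly convex potentials. Their theorem has no rate. It assumes that each tilt carries exactly one extremal Gibbs measure and that $\sigma$ is uniformly convex, which is known at high temperature \cite{CD,CDM}. Uniqueness fails in general, by the example of Biskup and Koteck\'y \cite{BK}. We refer to \cite{BCS} for recent equilibrium results on non-convex potentials.

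Our aim is to find the optimal exponent of the rate for the potentials of \cite{DNV}, uniformly in the temperature and with no assumption on the equilibrium states. The rate is a power of $\log N$, and the exponent is
\[\alpha_*=\frac1{2(d-1)}.\]
Here is the heuristic reason. Suppose that the stress in one phase exceeds its value at coexistence by $\delta$. A lens of the other phase, of radius $R$ and thickness $T$, changes the free energy by about $R^{d-1}+T^2R^{d-2}-\delta TR^{d-1}$. The first two terms are the interfacial and elastic energies, whose competition was analysed by Kn\"upfer and Kohn \cite{KK}. The critical lens has $T=\delta^{-1}$ and $R=\delta^{-2}$. It appears in polynomial time only if $\delta^{-2(d-1)}\lesssim\log N$.

Both of our bounds follow this picture. For the upper bound we show that the stress is almost a monotone function of the tilt. We take two independent fields and exchange them in a thin lens along a level set of their difference. If monotonicity failed, this move would lower the energy after a barrier of surface order, which is incompatible with small entropy production. Exchanging two surfaces goes back to Sheffield's cluster swapping \cite{Sh}. We combine it with the entropy production bound of \cite{GPV}, with canonical paths in the spirit of \cite{JS}, and with Minty's monotonicity argument. For the lower bound we use a mixture of Gaussians, as in \cite{BK}, and a restricted ensemble, as in \cite{PL}.

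The paper is organized as follows. Section~2 contains the model and the main results. In Section~3 we state the monotonicity estimate, Theorem~\ref{mono}, and apply it to the surface tension. The upper bound is derived from it in Section~4. Theorem~\ref{mono} is proved in Section~5, and the lower bounds in Section~6.

\section{Model and main result}
\subsection{Model}
Let $d\ge2$, and let $B(\theta,l)$ be the half-open cube with center $\theta$ and side $l$. In the \emph{Dirichlet case}, $D\subset\R^d$ is a bounded Lipschitz domain, $f\in C^2_0(\R^d)$, and $\Gamma=\{x\in\Z^d;\,B(x/N,5/N)\subset D\}$. We write $f^N$ for the step function formed by the averages of $f$ over the cells $B(x/N,1/N)$, and impose $\phi(x)=Nf^N(x/N)$ outside $\Gamma$. In the \emph{periodic case}, $D=(\R/\Z)^d$, $\Gamma=(\Z/N\Z)^d$ and $f=0$.

Bonds are oriented as $b=(x,x+e_i)$, and $\nabla\phi(b)=\nabla_i\phi(x)=\phi(x+e_i)-\phi(x)$. We allow an external field $G:D\to\R^d$, put $G^N(b)=G_i(x/N)$, and define
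\[H^G(\phi)=\sum_{b\text{ touching }\Gamma}\bigl\{V(\nabla\phi(b))-G^N(b)\nabla\phi(b)\bigr\},\qquad H=H^0.\]
For $\beta\ge1$ the dynamics is
\begin{equation}\label{SDE}
d\phi_t(x)=-\partial_xH^G(\phi_t)\,dt+\sqrt{2/\beta}\,dB_t(x),\quad x\in\Gamma,
\end{equation}
where $\partial_x=\partial/\partial\phi(x)$ and the Brownian motions are independent of each other and of $\phi_0$. The macroscopic height is $h^N(t,\theta)=N^{-1}\phi_{N^2t}(x)$ for $\theta\in B(x/N,1/N)$. The model of \cite{DNV} is the case $\beta=1$, $G=0$.

\begin{ass}\label{pot}
We have $V=V_0+g$ with symmetric $V_0,g\in C^2(\R)$, the function $g''$ is bounded, and
\[0<c_-\le V_0''\le c_+,\qquad |g'|\le C_g,\qquad g''\le C_g.\]
\end{ass}
This is the class of potentials of \cite[Assumption 2.1]{DNV}. Our constants will not depend on the lower bound for $g''$.

\subsection{Notations and the surface tension}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D)$, and $|\cdot|$ for Euclidean norms and cardinalities. The function $V'$ acts on vectors componentwise. For $u\in\R^d$ let
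\[Z_{L,u}=\int\exp\Bigl(-\beta\sum_{x,i}V(u_i+\nabla_i\phi(x))\Bigr)d\phi,\qquad
\sigma_L(u)=-\frac1{\beta L^d}\log\frac{Z_{L,u}}{Z_{L,0}},\]
where $\phi$ runs over the fields on $(\Z/L\Z)^d$ vanishing at one fixed site. By Proposition~\ref{surf}, $\sigma=\lim_L\sigma_L$ exists, is convex and has a Lipschitz gradient. The macroscopic equation is
\begin{equation}\label{PDE}
\partial_th=\dive\{(\nabla\sigma)(\nabla h)-G\},\qquad h(t)-f\in H^1_0(D),\qquad h(0)=h_0,
\end{equation}
where $H^1_0=H^1$ on the torus. It is the $L^2$ gradient flow of the convex functional $\Sigma(h)=\int_D\{\sigma(\nabla h)-G\cdot\nabla h\}$. By \cite[Chapter III]{Br} it defines a contraction semigroup on $L^2(D)$, and for $h_0,k\in f+H^1_0(D)$,
\begin{equation}\label{EVI}
\Sigma(h(t))+\int_0^t\|\partial_sh\|^2ds\le\Sigma(h_0),\qquad
\Sigma(h(t))\le\Sigma(k)+\frac{\|k-h_0\|^2}{2t}.
\end{equation}
We call the data $(\phi_0,h_0,G)$ \emph{$M$-bounded} if $h_0\in f+H_0^1(D)$ and
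\[E\|h^N(0)\|^2+\|h_0\|_{H^1}^2+\|G\|_\infty+N^{-1/4}\|G\|_{C^2}\le M.\]
Finally, we put $\Delta_N(t)=E\|h^N(t)-h(t)\|^2$.

\subsection{Main Result}
\begin{theorem}\label{hydro}
Let Assumption~\ref{pot} hold, and let $0<\alpha<\alpha_*$. There is a constant $C$, depending only on $\alpha,d,D,f,M,c_\pm,C_g$, such that
\begin{equation}\label{rate}
\Delta_N(t)\le\Delta_N(0)+C(1+t)\Bigl(\frac{\beta}{\log N}\Bigr)^{\alpha}
\end{equation}
for all $N\ge3$, $\beta\ge1$, $0\le t\le N$ and all $M$-bounded data.
\end{theorem}

For the lower bounds we use the potential
\begin{equation}\label{example}
V(\eta)=\frac{\eta^2}2-\frac1\beta\log\Bigl(1+\lambda_0\sum_{s=\pm1}e^{\beta(1-(\eta-3s)^2/2)}\Bigr),
\end{equation}
where
\[2\log\lambda_0=\int_{[-\pi,\pi]^d}\log(1+\hat\Pi(k))\frac{dk}{(2\pi)^d},\qquad
\hat\Pi(k)=\frac{1-\cos k_1}{\sum_i(1-\cos k_i)}.\]
Differentiation shows that it satisfies Assumption~\ref{pot} with $c_\pm=1$ and with $C_g$ independent of $\beta\ge1$.

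\begin{theorem}\label{lower}
Let $V$ be given by \eqref{example}. Let $D$ be the torus or the cube $(-\frac12,\frac12)^d$, with $f=0$. There are $C,c>0$, depending only on $d$, such that for large $N$ and $C\log\log N\le\beta\le\log N$, each of the following holds for some $C$-bounded data with $\Delta_N(0)\le(\log N)^{-10}$.
\begin{enumerate}
\item $\Delta_N(1)\ge c\beta^{-1}(\log N)^{-\alpha_*}$.
\item In the periodic case, $\|G\|_{C^2}\le C$ and $\Delta_N(t)\ge c$ whenever $C\beta(\log N)^{\alpha_*}\le t\le N$.
\item If $\beta=\kappa\log N$ with $\kappa\in(0,1]$ fixed, then $\Delta_N(1)\ge c(\kappa)>0$.
\end{enumerate}
\end{theorem}

Let $C\log\log N\le\beta\le(\log N)^{o(1)}$. The two theorems show that the largest value of $\Delta_N(1)-\Delta_N(0)$, over potentials and data with $c_\pm=1$ and fixed large $C_g,M$, is
\[(\log N)^{-\frac1{2(d-1)}+o(1)}.\]
In this range the macroscopic equation is valid up to time $(\log N)^\alpha$ if $\alpha<\alpha_*$, and in general it is not if $\alpha>\alpha_*$. At fixed times it is valid whenever $\beta=o(\log N)$, and this condition cannot be relaxed.

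\begin{remark}
Take $\beta=1$ and $G=0$. Approximating $h_0$ in $L^2(D)$ and using the contraction property, we see that $\Delta_N(0)\to0$ implies $\Delta_N(t)\to0$ for every $h_0\in L^2(D)$. For $d\ge2$, Theorem~\ref{hydro} therefore contains \cite[Theorem 2.1]{DNV} without its Assumptions 2.2 and 2.3.
\end{remark}
\begin{remark}
The optimality refers to \eqref{rate} as stated, with a constant uniform in $\beta$ and $G$. Our examples use an external field and a slowly diverging $\beta$. For fixed $\beta$, or for $G=0$, we prove only the upper bound. The endpoint $\alpha=\alpha_*$ is also left open.
\end{remark}

\section{Monotonicity of the stress and the surface tension}
\subsection{A local estimate for two independent fields}
Fix $\eps\in(0,\frac12)$ and an integer $m>2d/\eps$. In Sections 3--5, constants may depend on $\eps$ and $m$, but never on $\beta$. Let $\ell=k^m$ with a large integer $k$. Let $\Lambda=[-\ell,\ell]^d\cap\Z^d$, let $\Lambda^\circ=(-\ell,\ell)^d\cap\Z^d$, and let $\Lambda^*$ be the set of bonds in $\Lambda$. Put
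\[\chi(x)=\chi_\ell(x)=\prod_{i=1}^d(1-|x_i|/\ell)_+.\]
For a function $v$ on sites, $\bar v(b)$ is its mean over the two ends of $b$. The sum of $\bar\chi$ over the bonds of any one direction is $\ell^d$.

We call a random field $\phi$ on $\Lambda$ \emph{regular} if its gradients are square integrable and, given some $\sigma$-field which determines $\phi$ on $\Lambda\setminus\Lambda^\circ$, its restriction to $\Lambda^\circ$ has a positive $C^1$ density $\rho$. In our applications the $\sigma$-field is generated by the other coordinates of a finite system. We set
\[\xi_x(\phi)=\partial_x\log\rho+\beta\partial_xH,\qquad I_\Lambda(\phi)=E\sum_{x\in\Lambda^\circ}\xi_x(\phi)^2.\]
For two fields $\phi,\psi$ we write
\[w=\phi-\psi,\quad z_b=\nabla w(b),\quad \tau_b=V'(\nabla\phi(b))-V'(\nabla\psi(b)),\quad \cE=\sum_{b\in\Lambda^*}(1+z_b^2).\]

\begin{theorem}\label{mono}
There are $C$ and $k_0$ such that, for $k\ge k_0$, $\beta\ge1$ and independent regular fields $\phi,\psi$,
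\[E\sum_{b\in\Lambda^*}\bar\chi(b)z_b\tau_b-\frac{2\ell^d}\beta\ge-C\ell^{-1/2+\eps}E[\cE]-e^{\beta\ell^{d-1+\eps}}\bigl(I_\Lambda(\phi)+I_\Lambda(\psi)\bigr).\]
\end{theorem}
The proof is given in Section~5. The exponent $\alpha_*$ is the ratio of the exponents $1/2$ and $d-1$ in this estimate.

\subsection{Surface tension}
Convexity of the surface tension is known in great generality \cite{Sh,KL}. We derive what we need from Theorem~\ref{mono}.

\begin{prop}\label{surf}
The limit $\sigma$ exists and is convex, and $\nabla\sigma_L\to\nabla\sigma$ pointwise. Moreover, $\nabla\sigma$ is $C$-Lipschitz and $|\nabla\sigma(u)-V_0'(u)|\le C$.
\end{prop}
\begin{proof}
Let $\psi=\psi_{L,u}$ be $u\cdot x$ plus a sample of the measure normalized by $Z_{L,u}$. For large $L$, with the pinned site outside $\Lambda$, it is regular and $I_\Lambda(\psi)=0$. Translation invariance and integration by parts give
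\begin{equation}\label{thermo}
E\nabla\psi=u,\quad EV'(\nabla\psi)=\nabla\sigma_L(u),\quad E[(\nabla\psi-u)\cdot V'(\nabla\psi)]=\frac{1-L^{-d}}\beta.
\end{equation}
Hence $c_-E|\nabla\psi-u|^2\le1+CE|\nabla\psi-u|$. So $E|\nabla\psi-u|^2\le C$ and $|\nabla\sigma_L(u)-V_0'(u)|\le C$. Differentiating twice gives $D^2\sigma_L\le c_++C_g$.

Thus $(\sigma_L)$ is locally uniformly precompact. Every limit $\sigma$ is semiconcave, and along the subsequence the gradients converge wherever $\sigma$ is differentiable. Apply Theorem~\ref{mono} to $\psi_{L,u}$ and $\psi_{L',v}$, and let $L,L'\to\infty$ and then $k\to\infty$. By \eqref{thermo}, any two limits $\sigma,\sigma'$ satisfy
\[(u-v)\cdot(\nabla\sigma(u)-\nabla\sigma'(v))\ge0\]
at points of differentiability. Taking $\sigma'=\sigma$ shows that $\sigma$ is convex. Being also semiconcave, it has a $C$-Lipschitz gradient. Letting $v\to u$ from every direction gives $\nabla\sigma=\nabla\sigma'$. Both limits vanish at $0$, so they agree.
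\end{proof}

\begin{cor}\label{minty}
For $k\ge k_0$, every regular $\phi$ and every $v\in\R^d$,
\begin{multline*}
\sum_{x,i}\bar\chi(x,x+e_i)E\bigl[(\nabla_i\phi(x)-v_i)(V'(\nabla_i\phi(x))-\partial_i\sigma(v))\bigr]-\frac{\ell^d}\beta\\
\ge-C\ell^{-1/2+\eps}\sum_{b\in\Lambda^*}\bigl(1+|v|^2+E[\nabla\phi(b)^2]\bigr)-e^{\beta\ell^{d-1+\eps}}I_\Lambda(\phi).
\end{multline*}
\end{cor}
\begin{proof}
Take $\psi=\psi_{L,v}$ in Theorem~\ref{mono}. Expand $z_b\tau_b$, use independence and \eqref{thermo}, and let $L\to\infty$.
\end{proof}

\section{The proof of Theorem~\ref{hydro}}
Let $\nabla_i^Nv(\theta)=N(v(\theta+e_i/N)-v(\theta))$. In this section we normalize $V(0)=0$ and write
\begin{gather*}
\eta=\nabla^Nh^N,\quad j=EV'(\eta),\quad Q_i=E[\eta_iV'(\eta_i)],\quad u^N=Eh^N-f^N,\\
u=h-f,\quad p=\nabla\sigma(\nabla h),\quad e(t)=1+E\|\eta\|^2+\|\partial_th\|^2.
\end{gather*}
The functions $u$ and $u^N$ vanish outside $D$.

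\subsection{A priori bounds}
By parabolic regularity, $\phi_{N^2t}$ has a positive $C^1$ density $\rho$ on $\R^\Gamma$ for $t>0$. Let $I(t)=E\sum_{x\in\Gamma}(\partial_x\log\rho+\beta\partial_xH)^2$. Put $r=N^{-1/2}$, and let $D'$ be the set of points of $D$ within distance $3r$ of $\partial D$. It is empty in the periodic case.

\begin{prop}\label{apriori}
There is $\gamma\in(0,\frac12)$ such that for $t\le N$,
\begin{gather}
E\|h^N(t)\|^2+\|h(t)\|_{H^1}^2\le C,\qquad\int_0^te(s)\,ds\le C(1+t),\label{ap1}\\
N^{-d}\int_{1/N}^tI(s)\,ds\le C\beta^2(1+t)/N,\label{ap2}
\end{gather}
and, for almost every $t$,
\begin{equation}\label{ap3}
\bigl\||p|+|\nabla u|+|u|/r\bigr\|_{L^2(D')}\le Cr^\gamma\sqrt{e},\qquad \|u^N\|_{L^2(D')}\le Cr\sqrt e.
\end{equation}
\end{prop}
\begin{proof}
As in \cite[Proposition 4.1]{DNV}, It\^o's formula gives
\begin{equation}\label{ito}
\frac12\frac d{dt}E\|h^N-f^N\|^2=-\int_DE[(\eta-\nabla^Nf^N)\cdot(V'(\eta)-G^N)]+\frac{|\Gamma|}{\beta N^d}.
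\end{equation}
The integrand is at least $cE|\eta|^2-C$. With Poincar\'e's inequality and \eqref{EVI} this yields \eqref{ap1}. On the torus we also use that the spatial mean of $h^N$ is a Brownian motion of variance $2t/(\beta N^d)$, and that the mean of $h$ is constant.

For \eqref{ap2} we use microscopic time. Let $a(s)=E\sum_b(1+\nabla\phi_s(b)^2)$. By \eqref{ap1} there is $s_0\in[0,N-1]$ with $a(s_0+1)+\int_{s_0}^{s_0+1}a\le CN^{d+1}$. Given $\phi_{s_0}$, compare the law of $\phi_{s_0+1}$ with the Gaussian law of mean $\phi_{s_0}$ and covariance $2/\beta$. By Girsanov's formula, the mean relative entropy is at most $C\beta\int_{s_0}^{s_0+1}a$. The Gaussian density is at most $\beta^{|\Gamma|}$, and entropy is convex. Hence
\[\mathcal F=\int\rho\log\rho+\beta EH^G\]
is at most $C\beta N^{d+1}$ at time $s_0+1$. At time $N^2t$ it is at least $-C\beta N^d\log N$, by \eqref{ap1} and the Gaussian bound for entropy in terms of second moments. The free energy $\mathcal F$ decreases at rate $\beta^{-1}E\sum_x(\partial_x\log\rho+\beta\partial_xH^G)^2$; see \cite[Section 11.2]{AGS}. Since $|\partial_xH-\partial_xH^G|\le CN^{-3/4}$, we obtain \eqref{ap2}.

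For \eqref{ap3}, let $\mathsf d$ be the distance to $\partial D$ and $\omega=(\mathsf d+r)^{-\gamma}$. Hardy's inequality $\|v/\mathsf d\|\le C\|\nabla v\|$ holds on $H_0^1(D)$. Applied to $\omega u$, it gives $\|\omega u/\mathsf d\|\le C\|\omega\nabla u\|$ for small $\gamma$. We test \eqref{PDE} with $\omega^2u$. Since $(p-G)\cdot\nabla u\ge c|\nabla u|^2-C$ and $\|\omega\|\le C$, we get
\[c\|\omega\nabla u\|^2\le C+C\gamma\|\omega\nabla u\|^2+C\|\partial_th\|\,\|\nabla u\|.\]
For small $\gamma$ this gives $\|\omega\nabla u\|^2\le Ce$, and the first bound follows. For the second, apply Hardy's inequality to the moving average of $u^N$ over one cell. This average belongs to $H_0^1(D)$, its gradient has norm at most $C\sqrt e$, and it is within $C\sqrt e/N$ of $u^N$.
\end{proof}

\subsection{Comparison with the macroscopic equation}
Let $\ell=k^m$ be maximal subject to $\beta\ell^{d-1+\eps}\le\frac12\log N$. We may assume that $k$ exceeds any given constant. Otherwise $\beta/\log N\ge c$, and \eqref{rate} follows from \eqref{ap1}. We write $\approx$ for equality up to an error $Ce(t)/\ell$. Since $\ell\le\log N$, this absorbs all errors of the form $N^{-c}e(t)$.

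Let $\zeta:D\to[0,1]$ be $r^{-1}$-Lipschitz, equal to $0$ within distance $r$ of $\partial D$ and to $1$ beyond distance $2r$. Let $S$ be convolution with $(N/\ell)^d\chi(N\theta)$, and put
\[A_iv(\theta)=\ell^{-d}\sum_x\bar\chi(x,x+e_i)v(\theta+x/N),\qquad A(v_i)_i=(A_iv_i)_i.\]
We have $\nabla_i^N=M_i\partial_i$, where $M_i$ averages over a segment of length $1/N$. Since $\chi$ changes by $O(1/\ell)$ over a cell, every step function $v$ satisfies
\begin{equation}\label{kernels}
\|M_i^*Sv-A_iv\|\le C\ell^{-1}\|v\|,\qquad\|\partial_iSv-A_i\nabla_i^Nv\|\le C\ell^{-1}\|\nabla_i^Nv\|,
\end{equation}
with norms over the whole space. Consider
\[\Theta(t)=\tfrac12E\|h^N-f^N\|^2+\tfrac12\|u\|^2-\langle Su^N,\zeta u\rangle.\]
By Hardy's inequality and Proposition~\ref{apriori},
\[\|u-S(\zeta u)\|\le Cr,\qquad\|u^N-\zeta Su^N\|\le Cr\sqrt e.\]
In particular $|\Theta-\frac12\Delta_N|\le Cr$.

We differentiate $\Theta$, using \eqref{PDE}, \eqref{ito} and $\partial_tu^N=-(\nabla^N)^*(j-G^N)$ on the cells of $\Gamma$. Put $F=-\dive G$ and $F^N=(\nabla^N)^*G^N$. The terms containing $G$ add up to
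\[\langle F^N,u^N-S(\zeta u)\rangle+\langle F,u-\zeta Su^N\rangle\approx0,\]
because $|F|\le CN^{1/4}$ and $|F^N-F|\le CN^{-3/4}$ on those cells.

We turn to the other terms. Since $(\eta-\nabla^Nf^N)\cdot V'(\eta)\ge-C$, the first term of $\Theta$ contributes at most
\[-\int\zeta\Bigl(\sum_iQ_i-\frac1\beta-j\cdot\nabla^Nf^N\Bigr)+Cr\approx-\int\zeta\Bigl(\sum_iA_iQ_i-\frac1\beta-Aj\cdot\nabla f\Bigr).\]
The second contributes $-\int p\cdot\nabla u\approx-\int\zeta p\cdot\nabla u$. The third contributes
\[\langle j,\nabla^NS(\zeta u)\rangle+\langle p,\nabla(\zeta Su^N)\rangle\approx\int\zeta\,(Aj\cdot\nabla u+p\cdot A\nabla^Nu^N).\]
Here we used \eqref{kernels}, and \eqref{ap3} for the terms with $\nabla\zeta$. Altogether,
\[\Theta'\le-\int\zeta\Xi+\frac{Ce}\ell,\qquad
\Xi=\sum_iA_iQ_i-Aj\cdot\nabla h-p\cdot AE\eta+p\cdot\nabla h-\frac1\beta.\]

Now $\ell^d\,\Xi(\theta)$ is exactly the left side in Corollary~\ref{minty}, for the box centered at the cell of $\theta$ and for $v=\nabla h(t,\theta)$. Integrating in $\theta$ gives
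\[-\int\zeta\Xi\le C\ell^{-1/2+\eps}e(t)+CN^{1/2-d}I(t).\]
We use this for $t\ge1/N$. For $t\le1/N$ we use $Q_i\ge-C$, which gives $-\int\zeta\Xi\le C\sqrt e$, and $\int_0^{1/N}\sqrt e\le CN^{-1/2}$. By \eqref{ap1} and \eqref{ap2},
\[\Delta_N(t)\le\Delta_N(0)+C(1+t)\ell^{-1/2+\eps}.\]
Since $\ell\ge c(\beta^{-1}\log N)^{1/(d-1+\eps)}$ and $\eps$ is arbitrary, Theorem~\ref{hydro} follows.\qed

\section{Proof of Theorem~\ref{mono}}
Put $I=I_\Lambda(\phi)+I_\Lambda(\psi)$ and
\[T=\sqrt\ell,\qquad K=k^d\ell^{d-1}\log\ell.\]
Until Section~\ref{levels} we condition on $\phi+\psi$ and on the two $\sigma$-fields from the definition of regularity. The remaining variable is $w\in\R^{\Lambda^\circ}$. Its energy is
\[W(w)=\sum_{b\in\Lambda^*}W_b(z_b),\qquad W_b(z)=V\Bigl(\frac{s_b+z}2\Bigr)+V\Bigl(\frac{s_b-z}2\Bigr),\]
where $s=\nabla(\phi+\psi)$. Each $W_b$ is even, and $W_b'(z_b)=\tau_b/2$. Moreover $W_b''\le C$, $|W_b'(z)|\le C(1+|z|)$, and $W_b'(z)\ge c_-z/2-C_g$ for $z\ge0$. Consequently
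\begin{equation}\label{incr}
z_b\tau_b\ge-C,\qquad W_b(z')\le W_b(z)+C\quad\text{if }|z'|\le|z|.
\end{equation}
Write the conditional density of $w$ as $\rho=q^2e^{-\beta W}$, and let $\mathcal J=\int|Dq|^2e^{-\beta W}dw$. Since $4\partial_x\log q=\xi_x(\phi)-\xi_x(\psi)$, we have $E\mathcal J\le I$.

\subsection{Folding}
Fix a level $t\in\R$. A \emph{profile} is a function $a:\Lambda\to[0,T]$ vanishing outside $\Lambda^\circ$. For profiles $a\le a'$ define, site by site,
\[\Phi_{a,a'}w=\begin{cases}w-2a,&w\le t+a,\\ 2t-w,&t+a<w\le t+a',\\ w-2a',&w>t+a'.\end{cases}\]
In the middle region this exchanges the gradients of $\phi$ and $\psi$. A bond \emph{crosses} $a$ if exactly one of its ends satisfies $w>t+a$. Interpolate $w$ and $a$ linearly along bonds, and let $\lambda_b(a)$ be the fraction of $b$ on which $w>t+a$. Put
\[S(a)=\sum_b\tau_b\nabla a(b),\qquad Y(a)=-\sum_b\tau_b\nabla a(b)\lambda_b(a).\]

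\begin{lemma}\label{fold}
Let $n$ be the number of bonds which touch $\{a\ne a'\}$ and cross $a$ or $a'$. Let $\gamma_b=|\nabla a(b)|\vee|\nabla a'(b)|$. Then
\[W(\Phi_{a,a'}w)-W(w)\le Y(a')-Y(a)-S(a)+Cn+C\sum_b\gamma_b^2.\]
If $a=0$, the sum may be restricted to bonds touching $\{w>t\}$.
\end{lemma}
\begin{proof}
Fix $b$, and write $\lambda=\lambda_b(a)\ge\lambda'=\lambda_b(a')$. The fold is continuous along $b$, so the new gradient is
\[z'=y-2(\lambda-\lambda')z,\qquad y=z-2(1-\lambda)\nabla a-2\lambda'\nabla a'.\]
By Taylor's formula,
\[W_b(y)-W_b(z)\le-\tau_b\{(1-\lambda)\nabla a+\lambda'\nabla a'\}+C\gamma_b^2.\]
The first terms on the right add up to $Y(a')-Y(a)-S(a)$. If $\lambda-\lambda'\in\{0,1\}$, then $z'=\pm y$. Otherwise $b$ is counted in $n$, and it suffices to show $W_b(z')\le W_b(y)+C(1+\gamma_b^2)$. If $|z|<2\gamma_b$, this follows from the bound on $W_b'$. If $|z|\ge2\gamma_b$, then
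\[v=(1-\lambda)(z-2\nabla a)+\lambda'(z-2\nabla a')\]
satisfies $vz\ge0$. Since $y=v+(\lambda-\lambda')z$ and $z'=v-(\lambda-\lambda')z$, we get $|z'|\le|y|$, and \eqref{incr} applies. Finally, if $a=0$, bonds inside $\{w\le t\}$ do not change and have $\lambda=\lambda'=0$.
\end{proof}

\subsection{A chain of profiles}
We need to raise the profile from $0$ to $T\chi$ while controlling the crossings of every intermediate profile. We do it along a tree.

Let $r_p=k^{m-p}$. The functions $\chi_{r_p}(\cdot-x)$, $x\in r_p\Z^d$, form a partition of unity. A \emph{node} of depth $p\in\{0,\dots,m\}$ is a word $y=(y_1,\dots,y_p)$, with $y_l\in r_l\Z^d$, such that
\[P_y=T\chi\prod_{l\le p}\chi_{r_l}(\cdot-y_l)\]
is not identically zero on $\Z^d$. Its support $Q_y$ is a box of side at most $2r_p$. A node of depth $p<m$ has at most $Ck^d$ children, whose functions add up to $P_y$. Each site lies in at most $C$ of the boxes $Q_y$. For a leaf, $Q_y$ is a single site.

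Order the $J\le C\ell^d$ leaves lexicographically, and let $a_j$ be the sum of the first $j$ leaf functions. Then $0=a_0\le\dots\le a_J=T\chi$. Each node corresponds to an interval of indices $[i(y),j(y)]$ with $a_{j(y)}-a_{i(y)}=P_y$.

For $y$ of depth $p$, the profile $a_{i(y)}$ is a sum of $p$ terms. The $l$th term is the function of the ancestor of depth $l-1$, multiplied by a partial sum of the $l$th partition of unity. It has gradient $O(T/r_l)$ and support of side $O(r_{l-1})$. Therefore
\begin{equation}\label{prof}
|\nabla a_{i(y)}(b)|+|\nabla a_{j(y)}(b)|\le CT/r_p,\qquad\sum_b\nabla a_j(b)^2\le Ck^2\ell^{d-1}\le CK
\end{equation}
for all $b$ and $j$.

Let $c_y(t)$ count the bonds which touch $Q_y$ and cross $a_{i(y)}$ or $a_{j(y)}$. Let $c(t)$ be the sum of $c_y(t)$ over the nodes with $r_p>T$. A bond crosses $a$ for a set of levels of length $|z_b-\nabla a(b)|$. Hence \eqref{prof} gives
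\begin{equation}\label{coarea}
\int_\R c(t)\,dt\le C\cE.
\end{equation}
If $r_p\le T$, then $c_y\le C_0T^d\le C_0\ell^{d-1}$ for some $C_0=C_0(d)$. Call $y$ \emph{light} if $c_{y'}\le C_0\ell^{d-1}$ for $y'=y$ and for all its descendants, and \emph{heavy} otherwise. Then
\begin{equation}\label{heavy}
\#\{\text{heavy nodes}\}\le C\ell^{1-d}c(t).
\end{equation}

If $y$ is light and $j\in[i(y),j(y)]$, then
\begin{equation}\label{light}
\#\{b\text{ touching }Q_y\text{ and crossing }a_j\}\le C_1k^d\ell^{d-1}.
\end{equation}
Indeed, $[i(y),j]$ is a union of consecutive intervals belonging to at most $Ck^d$ nodes $y'$ of the subtree of $y$. On a given bond, $a_j$ equals $a_{j(y')}$ for the last $y'$ whose box the bond touches. It equals $a_{i(y)}$ if there is no such $y'$.

\subsection{Paths with a low barrier}
Let $\cR_n$ be the following family of volume preserving maps of $\R^{\Lambda^\circ}$. It contains the shifts $w\mapsto w\pm2a_j$. Further, take a node $y$, indices $i\le j$ in its interval, and sets $U'\subset U\subset Q_y$ whose edge boundaries in $Q_y$ have total size at most $n$. Then $\cR_n$ contains the map given by $w-2a_j$ on $U'$, by $2t-w$ on $U\setminus U'$, and by $w-2a_i$ elsewhere.

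A subset of a box is determined by its edge boundary up to complement, so $|\cR_n|\le\ell^{C(n+1)}$. Put $n_*=\lceil2C_1k^d\ell^{d-1}\rceil$ and $\Phi_{ij}=\Phi_{a_i,a_j}$. By \eqref{light}, if $i\le j$ lie in the interval of a light node, then $\Phi_{ij}w=Rw$ for some $R\in\cR_{n_*}$.

Let $\mathcal U$ consist of the vectors $\pm2a_j$ and $-2T1_{\{x\}}$, $x\in\Lambda^\circ$. A \emph{low path} from $w$ is a polygonal path starting at $w$ on which $W\le W(w)+kK$, and which has at most $J+1$ segments, each of the form
\[\{Rw+su;\,0\le s\le s_0\},\qquad R\in\cR_{n_*},\ u\in\mathcal U,\ s_0\le1.\]

\begin{lemma}\label{descent}
Outside a set of $w$ of conditional probability at most $\ell^{-2d-2}+e^{C\beta kK}\mathcal J$, the following holds. If a low path leads from $w$ to $Rw$, with $R\in\cR_n$, then
\[W(Rw)\ge W(w)-C(n+1)\log\ell.\]
\end{lemma}
\begin{proof}
Define
\begin{align*}
F_1(w)&=\sum_{R\in\cR_{n_*}}\sum_{u\in\mathcal U}\int_0^1\bigl(|u\cdot Dq|^2e^{-\beta W}\bigr)(Rw+su)\,ds,\\
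F_2(w)&=\sum_{n\ge0}\frac{2^{-n-1}}{|\cR_n|}\sum_{R\in\cR_n}\rho(Rw).
\end{align*}
Then $\int F_1\,dw\le e^{CK}\mathcal J$ and $\int F_2\,dw=1$. By Markov's inequality, outside a set of the stated probability,
\[F_1(w)\le(2J+2)^{-2}e^{-\beta kK}\rho(w),\qquad F_2(w)\le\ell^{2d+2}\rho(w).\]
By the first bound and Schwarz's inequality, $q$ changes by at most $q(w)/(2J+2)$ on each segment of a low path. Thus $q(Rw)\ge q(w)/2$, that is,
\[e^{\beta(W(w)-W(Rw))}\le4\rho(Rw)/\rho(w).\]
By the second bound, the right side is at most $\ell^{C(n+1)}$.
\end{proof}

\begin{lemma}\label{onelevel}
For large $k$ and $w$ outside the exceptional set of Lemma~\ref{descent},
\[Y(T\chi)\ge-Ck^{2d}(1+c(t))\log\ell-C\ell^{-1}\#\{x\in\Lambda;\,w(x)>t\}.\]
\end{lemma}
\begin{proof}
Write $Y_j=Y(a_j)$, so that $Y_0=0$. We first show $|S(a_j)|\le CK$. For one choice of sign, \eqref{prof} gives
\[W(w\pm2sa_j)\le W(w)-s|S(a_j)|+CK,\qquad0\le s\le1.\]
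This segment is a low path, and Lemma~\ref{descent} gives the claim.

Next let $i\le j$ lie in the interval of a light node. By Lemma~\ref{fold}, \eqref{prof} and \eqref{light},
\begin{equation}\label{barrier}
W(\Phi_{ij}w)\le W(w)+Y_j-Y_i+CK.
\end{equation}
We claim that
\begin{equation}\label{incrY}
Y_j-Y_i\ge-CK.
\end{equation}
Replacing $i$ by a maximizer of $Y$ on $[i,j]$, we may assume $Y_l\le Y_i$ for $i\le l\le j$. Consider the path
\[w\to w-2a_i=\Phi_{ii}w\to\Phi_{i,i+1}w\to\dots\to\Phi_{ij}w.\]
On its first segment $W\le W(w)+CK$, and the same holds at its vertices by \eqref{barrier}. Each later segment lowers one coordinate by at most $2T$. In one coordinate, $W$ is a convex function plus a $C$-Lipschitz function, so on such a segment it exceeds its larger end value by at most $CT$. The path is therefore low. Lemma~\ref{descent} and \eqref{barrier} give \eqref{incrY}.

Suppose that the root is heavy. Leaves are light, so $[0,J]$ is divided into the intervals of the maximal light nodes. Each has a heavy parent, so by \eqref{heavy} there are at most $Ck^d\ell^{1-d}c(t)$ of them. Summing \eqref{incrY} proves the lemma in this case.

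Suppose that the root is light. We may assume $Y_J\le0$. Then \eqref{incrY} gives $Y_j\le CK$ for all $j$, so the path through $\Phi_{00}w,\dots,\Phi_{0J}w$ is low. It ends at $Rw$ with $R\in\cR_{c(t)}$. We conclude by Lemma~\ref{descent} and the case $a=0$ of Lemma~\ref{fold}, since $|T\nabla\chi(b)|^2\le1/\ell$.
\end{proof}

\subsection{Integration over the levels}\label{levels}
Let $w_\Lambda$ be the mean of $w$ on $\Lambda$, and put
\[X=\sum_b\bar\chi(b)z_b\tau_b-\frac{2\ell^d}\beta,\qquad X'=-\sum_b(\bar w(b)-w_\Lambda)\nabla\chi(b)\tau_b.\]
Let $\zeta=\zeta_0(\cE/\ell^{d+1})$, where $\zeta_0$ is smooth with values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

Write $Y^+(t)$ for $Y(T\chi)$ at level $t$. Write $Y^-(t)$ for the same quantity with $\phi$ and $\psi$ exchanged, and put
\[Z^\pm=\int_{\pm w_\Lambda}^\infty Y^\pm(t)\,dt.\]
The integral $\int_{w_\Lambda}^\infty\lambda_b(T\chi)\,dt$ is the mean of $(w-T\chi-w_\Lambda)_+$ over $b$. It differs from the mean of $(w-w_\Lambda)_+$ by at most $T$. Since $T^2|\nabla\chi|\le1$, we get
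\begin{equation}\label{sumlevels}
|Z^++Z^--TX'|\le2\sum_b|\tau_b|\le C\cE.
\end{equation}

The function $Y^+$ vanishes above $\max w$, and the oscillation of $w$ is at most $\cE$. Fix a corner $x_0$ of $\Lambda$. On $\{\zeta>0\}$, only levels with $|t-w(x_0)|\le2\ell^{d+1}$ contribute to $Z^+$, and $|Y^+|\le C\ell^{d+1}$. The value $w(x_0)$ is fixed by our conditioning. By Fubini's theorem and Lemma~\ref{descent}, the exceptional pairs $(t,w)$ thus contribute at most $C+e^{C\beta kK}I$ in absolute value to $E[\zeta Z^+]$.

For the other pairs we integrate Lemma~\ref{onelevel}, using \eqref{coarea} and the Poincar\'e inequality $\sum_x|w(x)-w_\Lambda|\le C\ell\sum_b|z_b|$. The same argument applies to $Z^-$. With \eqref{sumlevels} we obtain
\begin{equation}\label{Xprime}
E[\zeta X']\ge-CT^{-1}k^{2d}(\log\ell)E[\cE]-e^{C\beta kK}I.
\end{equation}

It remains to compare $X'$ with $X$. Let $v_x=\zeta\chi(x)(w(x)-w_\Lambda)$. Summation by parts gives
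\[\sum_xv_x\bigl(\partial_xH(\phi)-\partial_xH(\psi)\bigr)=\zeta\,(X+2\ell^d/\beta-X').\]
By integration by parts in $\phi(x)$ and $\psi(x)$, the left side has expectation
\[\frac1\beta E\sum_x\Bigl\{2\frac{\partial v_x}{\partial w(x)}+v_x(\xi_x(\phi)-\xi_x(\psi))\Bigr\}.\]
Here $\sum_x\partial v_x/\partial w(x)=\zeta\ell^d+O(1)$. Indeed, the derivative of $\zeta$ contributes
\[2\ell^{-d-1}\zeta_0'\sum_bz_b\nabla\bigl(\chi(w-w_\Lambda)\bigr)(b),\]
which is bounded by Poincar\'e's inequality. Also $|v_x|\le2\ell^{d+1}$. Hence $|E[\zeta(X-X')]|\le C+\ell^CI$.

Finally, \eqref{incr} gives
\[E[(1-\zeta)X]\ge-C\ell^dP(\cE>\ell^{d+1})\ge-C\ell^{-1}E[\cE].\]
Since $m>2d/\eps$, these bounds and \eqref{Xprime} prove Theorem~\ref{mono} for large $k$.\qed

\section{Proof of Theorem~\ref{lower}}
We construct a state which the microscopic dynamics almost preserves, but whose profile moves under \eqref{PDE}. Constants now depend only on $d$, and $\beta$ is large. Bonds parallel to $e_1$ are called \emph{vertical}.

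\subsection{Defects and their energy}
Expand the sum in $e^{-\beta V}$ on every bond. This introduces variables $s_b\in\{0,\pm1\}$, where $s_b=0$ stands for the term $1$ in \eqref{example}. The bonds in $A=\{b;\,s_b\ne0\}$ are the \emph{defects}.

Let $P$ be the orthogonal projection onto gradients of periodic fields, or of fields vanishing outside $\Gamma$, and let $P_A$ be its restriction to $A$. Without defects, the gradient field is Gaussian with covariance $P/\beta$ and some mean $\bar\eta$. Relative to this, $s$ has weight
\begin{equation}\label{weight}
\mathsf w(s)=\frac{(\lambda_0e^\beta)^{|A|}}{\det(1+P_A)^{1/2}}\exp\Bigl(-\frac\beta2\,y\cdot(1+P_A)^{-1}y\Bigr),\qquad y=(3s-\bar\eta)1_A.
\end{equation}
Equivalently,
\begin{gather*}
\mathsf w(s)=\lambda_0^{|A|}\det(1+P_A)^{-1/2}\max_{\xi=P\xi}e^{\beta U(y,\xi)},\\
U(y,\xi)=|A|-\frac12|\xi|^2-\frac12\sum_{b\in A}(\xi_b-y_b)^2.
\end{gather*}

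Put $A_+=\{b\in A;\,|y_b|<9/4\}$ and $A_-=A\setminus A_+$. Suppose that $|y_b|\ge2-2\delta$ on $A$, and that $A_+$ consists of vertical bonds on which $y$ has one sign $\pm$. Then, for every $\xi$,
\begin{equation}\label{energy}
U(y,\xi)\le2\delta|A|-c\bigl(|A_-|+|\xi\mp1_{A_+}|^2\bigr).
\end{equation}
To see this, let $t_b=|y_b|/2-1\ge-\delta$. Completing the square gives $U\le-\sum_A(2t_b+t_b^2)-\frac12|\xi-y/2|^2$. Both $|A_-|$ and $|y/2\mp1_{A_+}|^2$ are at most $C\sum_At_b^2$.

Let $\Pi$ be the restriction to vertical bonds of the projection onto gradients on $\Z^d$. Its symbol is $\hat\Pi$. For a finite set $A$ of vertical bonds, let $n_i(A)=\#\{b\in A;\,b+e_i\notin A\}$. This is the number of maximal runs of $A$ in direction $e_i$. The first part of the next lemma supplies an entropic interfacial energy. The second is a lattice version of the lower bound of Kn\"upfer and Kohn \cite{KK}.

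\begin{lemma}\label{lens}
Let $A$ be a finite set of vertical bonds of $\Z^d$, and let $\mathsf e=\nabla\psi-1_A$ for some function $\psi$.
\begin{enumerate}
\item $\log\det(1+\Pi_A)\ge2|A|\log\lambda_0+cn_1(A)$.
\item If $R\ge1$ is an integer and $|A|\le R^{d-1/2}$, then $|A|\le C\sqrt R\,(n_1(A)+|\mathsf e|^2)$.
\item We have $n_i(A)\le C|\mathsf e|^2$ for $i\ge2$. Moreover, $|\mathsf e|^2\to\infty$ as $|A|\to\infty$, uniformly in $A$ and $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $F(x)=\log(1+x)+x^2/8$ is concave on $[0,1]$. Jensen's inequality in an eigenbasis of $\Pi_A$ gives $\tr F(\Pi_A)\ge\tr(1_AF(\Pi)1_A)$. This reads
\[\log\det(1+\Pi_A)\ge2|A|\log\lambda_0+\frac18\sum_{b\in A,\,b'\notin A}\Pi(b,b')^2.\]
We have $\Pi(b,b+e_1)<0$, because $\hat\Pi$ is strictly decreasing in $\cos k_1$.

(2) We may assume $n_1(A)\le R^{d-1}/2$. Tile $\Z^d$ by cubes $Q_1\times Q'$ of side $R$, where $Q_1$ is an interval. For each cube, let $\omega(x_1)\ge0$ equal $1$ on $Q_1$ and decrease linearly to $0$ over distance $R$. For $x'\in Q'$ put
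\[a(x')=\sum_{x_1}\omega1_A=\sum_{x_1}\omega\nabla_1\psi-\sum_{x_1}\omega\,\mathsf e_1.\]
Let $\mathsf E$ be the sum of $\mathsf e^2$ over the $(R+1)$-neighbourhood of the cube. The last sum above has squared norm at most $CR\mathsf E$ on $Q'$. After summation by parts, the gradient in $x'$ of $\sum_{x_1}\omega\nabla_1\psi$ has squared norm at most $C\mathsf E/R$. By Poincar\'e's inequality, $a$ is within $C(R\mathsf E)^{1/2}$ of a constant in $\ell^2(Q')$. It vanishes on at least half of $Q'$, so $|a|^2\le CR\mathsf E$.

A vertical run of length $l$ contributes to at most $C(1+l/R)$ cubes. So the supports of all the functions $a$ have total size at most $C(n_1(A)+|A|/R)$. Schwarz's inequality now gives $|A|^2\le C(Rn_1(A)+|A|)|\mathsf e|^2$, and (2) follows.

(3) At each end of a run in direction $e_i$, $i\ge2$, there is a plaquette around which $\mathsf e$ has circulation $\pm1$. This proves the first claim. Now let $|\mathsf e|^2\le K$. If $d\ge3$, then $|A|\le n_2(A)n_3(A)\le CK^2$.

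If $d=2$, regard these circulations as charges. There are at most $CK$ of them, and their dipole moment in direction $e_2$ has absolute value $|A|$. Given a large $p$, there is a scale $1\le l\le l_0(K,p)$ such that no distance between charges lies in $(l,pl]$. The charges then form groups of diameter at most $l$, at distances larger than $pl$. If a group were not neutral, the circulations along the squares surrounding it would give $|\mathsf e|^2\ge c\log p$. For $p=p(K)$ all groups are therefore neutral, and $|A|\le CKl_0$.
\end{proof}
The proofs of (2) and (3) use $\mathsf e$ only near $A$. They thus apply on a large torus to the sets of polylogarithmic diameter considered below.

\subsection{The macroscopic profile moves}
Write $u=(u_1,u_\perp)$.
\begin{lemma}\label{flat}
After adding a constant to $\sigma$, we have
\[\sigma(u)\le\tfrac12|u|^2-\tfrac12(|u_1|-1)_+^2\qquad\text{for }|u_1|\le2.\]
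Moreover, $\sigma(u)\ge\tau\cdot u-\frac12|\tau|^2-Ce^{-c\beta}$ for all $u$, whenever $|\tau_1|\le1$ and $|\tau_\perp|\le\frac12$.
\end{lemma}
\begin{proof}
We normalize $Z_{L,u}$ by the Gaussian partition function at zero tilt. The term $s=0$ gives $\sigma(u)\le|u|^2/2$. Next take $s=\pm1$ on all vertical bonds and $s=0$ elsewhere. Then $P_Ay=0$ in \eqref{weight}, and the determinant cancels $\lambda_0^{|A|}$ up to a factor $e^{o(L^d)}$. Hence $\sigma(u)\le\frac12|u|^2+\frac12(3\mp u_1)^2-1$. These bounds prove the first claim for $|u_1|\le1$ and $|u_1|=2$. Convexity gives the rest.

For the second claim, write the gradient field as $\eta=\tau+\xi$. Then $\xi$ has zero circulation around plaquettes, and
\[\tfrac12|\eta|^2=\tfrac12|\xi|^2+L^d(\tau\cdot u-\tfrac12|\tau|^2).\]
Apply \eqref{energy} with $y=(3s-\tau)1_A$ and $\delta=0$. We have $\det(1+P_A)\ge\det(1+P_{A_+})$, and Jensen's inequality bounds the latter below by $\lambda_0^{2|A_+|}e^{-o(L^d)}$. Thus $s$ contributes at most
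\[\exp\bigl\{-\beta L^d(\tau\cdot u-\tfrac12|\tau|^2)-c\beta(|A_-|+n_2(A_+))+o(L^d)\bigr\}.\]
The set $A_+$ is determined by the ends of its runs in direction $e_2$ and by $L^{d-1}$ further bits. So the sum over $s$ of $e^{-c\beta(|A_-|+n_2(A_+))}$ is at most $2^{L^{d-1}}\exp(Ce^{-c'\beta}L^d)$.
\end{proof}

Let $Z$ be the $1$-periodic function with $Z(0)=0$ whose derivative is $1$ on $[\frac18,\frac38]$, is $-1$ on $[\frac58,\frac78]$, and is $0$ elsewhere in $[0,1]$. Let $Z_0$ be smooth and $1$-periodic, vanishing near $0$, with $|Z_0'|\le1$ and $Z_0'=Z'$ on these two intervals. Let $\omega_0,\omega$ be smooth functions of $\theta_\perp$ with values in $[0,1]$ and support in $[-\frac14,\frac14]^{d-1}$, such that $\omega\not\equiv0$ and $\omega_0=1$ on the support of $\omega$. For $n\in4\mathbb N$ put
\[k_0=n^{-1}\omega_0(\theta_\perp)Z_0(n\theta_1),\qquad k_1=n^{-1}\omega(\theta_\perp)Z(n\theta_1)\]
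if $|\theta_1|\le\frac14$, and $k_0=k_1=0$ otherwise. We take $n$ so large that $|\nabla_\perp k_0|\le\frac12$. On the torus we also allow the choice $\omega_0=\omega=1$, $n=4$. For small $\delta>0$ our data are
\begin{equation}\label{data}
h_0=(1+\delta)k_0,\qquad G=\nabla h_0.
\end{equation}

\begin{lemma}\label{moves}
Let $Ce^{-c\beta}\le\delta\le c$. If $\delta n^2\ge C$, then $\|h(1)-h_0\|\ge c/n$. If $\omega_0=\omega=1$ and $n=4$, then $\|h(t)-h_0\|\ge c$ for $t\ge C/\delta$.
\end{lemma}
\begin{proof}
Put $\tau=\nabla k_0$ and $k=k_0+k_1$. By Lemma~\ref{flat},
\begin{align*}
\Sigma(h(t))&\ge-\tfrac12\|\tau\|^2-\delta\langle\tau,\nabla h(t)\rangle-Ce^{-c\beta},\\
\Sigma(k)&\le-\tfrac12\|\tau\|^2-\delta\langle\tau,\nabla k\rangle+\tfrac12\|\nabla_\perp k_1\|^2.
\end{align*}
We have $\|k-h_0\|\le C/n$ and $\langle\tau,\nabla k_1\rangle=\frac14\int\omega$. The second inequality in \eqref{EVI} gives
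\[\langle\tau,\nabla(h(t)-h_0)\rangle\ge\frac14\int\omega-C\delta-\frac C\delta\Bigl(e^{-c\beta}+\frac1{n^2t}+\|\nabla_\perp k_1\|^2\Bigr).\]
Here $\|\nabla_\perp k_1\|\le C/n$, and it vanishes if $\omega=1$. So the right side is at least $c$ in both cases. The left side is at most $\|\dive\tau\|\,\|h(t)-h_0\|\le Cn\|h(t)-h_0\|$.
\end{proof}

\subsection{The microscopic profile does not move}
For parts (1) and (2) of Theorem~\ref{lower} we take
\[R=\lceil(C_2\log N)^{1/(d-1)}\rceil,\qquad v=R^{d-1/2},\qquad\delta=\frac{c_2}{\beta\sqrt R},\]
with $C_2$ large and $c_2$ small. For part (3) we take a large constant $v=v(\kappa)$ and $\delta=1/v$. In all cases $n\le C\delta^{-1/2}$, and $v$ and $\delta^{-1}$ are $O((\log N)^{3/2})$.

\begin{prop}\label{stays}
For the data \eqref{data} and large $N$, there is an initial law such that $\Delta_N(0)\le(\log N)^{-10}$ and, for every $t\le N$, the event $\|h^N(t)-h_0\|\le(\log N)^{-4}$ has probability at least $\frac12$.
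\end{prop}
\begin{proof}
We use two standard bounds on second differences of the lattice Green function. First, $|P(b,b')|\le C(1+|b-b'|)^{-d}$. Second, $P(b,b')$ is within $CN^{-d}$ of its value on $\Z^d$ if $|b-b'|\le N/4$ and both bonds are at distance at least $N/10$ from the boundary. For the cube, these follow from the periodic case by odd reflection.

The field $G^N$ is uniformly within $Cn/N$ of the gradient of $Nh_0(\cdot/N)$. The mean in \eqref{weight} is therefore
\begin{equation}\label{mean}
\bar\eta=PG^N=G^N+O(N^{-1/2}).
\end{equation}
Let $r=(\log N)^{10}$. Join two defects if their distance in the maximum norm is at most $r$, and call the resulting components \emph{clusters}. Let $\mu$ be the joint law of $(\nabla\phi,s)$ under the Gibbs measure proportional to $e^{-\beta H^G}$. Let $\mathcal A$ be the event that all clusters have at most $v$ bonds, and let $\nu=\mu(\cdot\,|\mathcal A)$. We start \eqref{SDE} from $\nu$. On the torus we give $h^N(0)$ the same spatial mean as $h_0$.

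\emph{The initial profile.} On $\mathcal A$, a cube of side $r$ contains at most $v$ defects. Given $s$, the field $\nabla\phi$ is Gaussian with covariance at most $P/\beta$. Its mean differs from $\bar\eta$ by $P(1+P_A)^{-1}y$, which has squared norm at most $C|A|\le Cvr^{-d}N^d$. By Poincar\'e's inequality,
\begin{equation}\label{init}
\Delta_N(0)\le Cvr^{-d}+CN^{-1}\le(\log N)^{-10}.
\end{equation}

\emph{Removing a cluster.} On $\mathcal A$, the part of $P_A$ which couples different clusters has $\ell^\infty$ operator norm at most $\epsilon=Cvr^{-d}\log N$. The inverse of each diagonal block of $1+P_A$ has $\ell^\infty$ norm at most $\sqrt v$. Let $\mathcal C$ be a cluster and $A'=A\setminus\mathcal C$. A Neumann series shows that $(1+P_{A'})^{-1}$ has $\ell^\infty$ norm at most $2\sqrt v$.

By the Schur complement formula, $\mathsf w(s)/\mathsf w(s1_{A'})$ is given by \eqref{weight} for $\mathcal C$ alone, with $P_{\mathcal C}$ and $y$ changed by $O(\epsilon\sqrt v)$ in $\ell^\infty$ norm. Since $\beta v^2\epsilon\to0$, this ratio is at most $2\mathsf w(s1_{\mathcal C})$. Removing a cluster preserves $\mathcal A$. Hence a given signed set $\mathcal C$ is a cluster with $\nu$-probability at most $2\mathsf w(\mathcal C)$.

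\emph{Large clusters are rare.} A cluster has diameter at most $vr$, so $G^N$ is almost constant on it. By \eqref{mean}, the hypotheses of \eqref{energy} hold for it, and $\mathcal C_+$ lies in the support of $G^N$. With Lemma~\ref{lens}(1) we get
\[\log\mathsf w(\mathcal C)\le1+2\beta\delta|\mathcal C|-cn_1(\mathcal C_+)-c\beta\bigl(|\mathcal C_-|+|\mathsf e|^2\bigr),\]
where $\mathsf e=\nabla\psi-1_{\mathcal C_+}$ for some $\psi$. Put $j=|\mathcal C_-|+n_2(\mathcal C_+)$, and suppose $2^{-d-1}v\le|\mathcal C|\le v$.

In parts (1) and (2), Lemma~\ref{lens}(2),(3) and the choice of $c_2$ give
\[\log\mathsf w(\mathcal C)\le1-c|\mathcal C|/\sqrt R-c\beta j\le1-cR^{d-1}-c\beta j.\]
In part (3) we have $\delta|\mathcal C|\le1$, and Lemma~\ref{lens}(3) makes $|\mathcal C_-|+|\mathsf e|^2$ as large as we wish by the choice of $v$. In all cases we can therefore arrange that
\[\mathsf w(\mathcal C)\le N^{-2d-5}e^{-c\beta j}.\]
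A cluster is determined by the signed bonds of $\mathcal C_-$, the sign on $\mathcal C_+$, and the ends of the runs of $\mathcal C_+$ in direction $e_2$. So at most $(Cvr)^{2dj}\le(\log N)^{Cj}$ clusters with a given $j$ contain a given bond. Let $\mathcal B$ be the event that some cluster has at least $2^{-d-1}v$ bonds. Since $\beta\ge C\log\log N$, summation gives
\begin{equation}\label{bottleneck}
\nu(\mathcal B)\le CN^{-d-5}.
\end{equation}

\emph{Almost stationarity.} The density of the law of $\nabla\phi$ under $\nu$, relative to its law under $\mu$, is $F=\mu(\mathcal A|\nabla\phi)/\mu(\mathcal A)$. Given $\nabla\phi$, the $s_b$ are independent, and $s_b=0$ with probability $e^{\beta g(\nabla\phi(b))}$. A new defect joins at most $2^d$ clusters, so it can destroy $\mathcal A$ only on $\mathcal B$. Differentiating the product measure thus gives
\[|\partial_x\log F|\le C\beta\,\nu(\mathcal B|\nabla\phi).\]
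By \eqref{bottleneck}, $\int|D\sqrt F|^2d\mu\le C\beta^2N^{-5}$. The semigroup $\mathsf P_s$ of the gradient field is symmetric for $\mu$, and $\mathsf P_sF\ge(\mathsf P_s\sqrt F)^2$. By the spectral theorem,
\[\|\mathsf P_sF-F\|_{L^1(\mu)}\le4\|\mathsf P_s\sqrt F-\sqrt F\|_{L^2(\mu)}\le4\Bigl(\frac s\beta\int|D\sqrt F|^2d\mu\Bigr)^{1/2}.\]
This tends to zero uniformly for $s\le N^3$. On the torus, the spatial mean of $h^N(t)$ has variance at most $2N^{1-d}$. The proposition now follows from \eqref{init} and Markov's inequality.
\end{proof}

We can now finish the proof of Theorem~\ref{lower}. The data are $C$-bounded, since $\|G\|_\infty\le C$ and $\|G\|_{C^2}\le Cn^2$. The condition $\delta\ge Ce^{-c\beta}$ holds because $\beta\ge C\log\log N$.

For parts (1) and (3), take the smallest admissible $n$ with $\delta n^2\ge C$, where $C$ is the constant of Lemma~\ref{moves}. That lemma and Proposition~\ref{stays} give $\Delta_N(1)\ge cn^{-2}\ge c\delta$. For part (2), take $\omega_0=\omega=1$ and $n=4$. The same two statements give $\Delta_N(t)\ge c$ for $C/\delta\le t\le N$.\qed

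\end{document}
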